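\documentclass{elsart}
\usepackage{amssymb,amsmath}
\newtheorem{quest}[thm]{Question}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\bS}{\overline{\Sigma}}
\newcommand{\bG}{\overline{G}}

\begin{document}

\begin{frontmatter}
\title{Zero-free sequences of length greater than $n/k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Savchev and Chen, and of Yuan, a zero-free sequence of length greater than $n/2$ in $\Z_n$ has a dilate whose least positive representatives add up to less than $n$. The article extends this theorem down to lengths of order $\sqrt n$. The main result states that, for an absolute constant $C$ and all $k\ge2$, every zero-free sequence of length greater than $n/k+Ck$ has such a dilate once at most $2k-4$ of its terms are deleted. The number $2k-4$ is best possible. If $n$ is large in terms of $k$, the length condition can be relaxed to $n/k+k-2$, which is best possible too. Both results hold in arbitrary abelian groups of order $n$. A bound on the index of long minimal zero sequences follows.
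\end{abstract}
\end{frontmatter}

\section{Introduction}

Positive integers with total less than $n$ have no nonempty subcollection whose sum is divisible by $n$. This article shows that every long sequence without zero sums modulo $n$ comes from such a collection, apart from a few terms, and it determines how many these terms can be.

Throughout, $G$ is an abelian group of order $n>1$, the principal case being $\Z_n=\Z/n\Z$. A sequence is {\em zero-free} if none of its nonempty subsequences has sum zero. For $a\in\Z_n$ let $\overline a\in\{1,\dots,n\}$ be its least positive representative, and let $L(\alpha)$ be the sum of these representatives over the terms of a sequence $\alpha$.

Savchev and Chen~\cite{SC}, and independently Yuan~\cite{Y}, proved that each zero-free sequence $\alpha$ of length greater than $n/2$ in $\Z_n$ satisfies $L(q\alpha)<n$ for some $q$ coprime to $n$. Lev~\cite{Lev} extended this to zero-free sequences of length $\ell$ with fewer than $2\ell$ subsequence sums, in any abelian group.

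Shorter sequences have been studied through explicit lists of the unsplittable minimal zero sequences. Xia and Yuan~\cite{XY} treated the length $\lfloor n/2\rfloor+1$. Zeng, Yuan and Li~\cite{ZYL} reached $\lfloor n/3\rfloor+3$ for odd $n$, and Savchev and Chen did so for all $n\ge10$ in 2017 (see the account in~\cite{YY}). The furthest such result known to us, by S.~Yuan and P.~Yuan~\cite{YY}, covers the lengths greater than $\lfloor n/4\rfloor+4$. In a different direction, Nguyen and Vu~\cite{NV} showed that if $n$ is prime and no term occurs more than $m$ times, then $L(q\alpha)<n$ can be achieved by deleting $O((nm)^{6/13}\log^2n)$ terms.

Our results are phrased in the following terms. Call a sequence $\alpha$ in $\Z_n$ {\em small} if $L(q\alpha)<n$ for some integer $q$. Here $q$ need not be coprime to $n$; Section~\ref{Index} explains why, and when coprimality is automatic. More generally, for a character $\chi\colon G\to\R/\Z$, let $L_\chi(\alpha)$ be the sum of the representatives in $(0,1]$ of the values of $\chi$ at the terms of $\alpha$. Then $\alpha$ is {\em small} if $L_\chi(\alpha)<1$ for some $\chi$. Small sequences are zero-free. The {\em defect} $d(\alpha)$ is the least number of terms whose deletion makes $\alpha$ small.

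The main results, Theorems~\ref{main} and~\ref{exact}, read as follows:
\begin{quote}\em
There is an absolute constant $C$ such that, for all $k\ge2$ and all $n$, each zero-free sequence in $G$ of length greater than $n/k+Ck$ has defect at most $2k-4$. For $n\ge n_0(k)$ the same is true of each zero-free sequence of length greater than $n/k+k-2$.
\end{quote}
The second statement has the Savchev--Chen--Yuan threshold $n/2$ as its case $k=2$. Neither $2k-4$ nor $n/k+k-2$ can be lowered.

The first statement implies that a zero-free sequence of length $\ell$ has defect at most $(2+o(1))n/\ell$ as $\ell/\sqrt n\to\infty$, and the factor 2 is optimal. For prime $n$ this improves on~\cite{NV} whenever $\ell\ge n^{7/13}$; for $\ell$ proportional to $n$ it replaces a power of $n$ by a constant. We do not list the exceptional terms, so the explicit classifications for $k=3,4$ are not superseded.

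As in~\cite{SC}, the proof follows the growth of a sumset while terms are appended. The quantity we track is the number of maximal progressions with a fixed difference that make up the sumset. When this number stops changing, the remaining terms permute the progressions, and these permutations produce the character. Sections~\ref{Preliminaries}--\ref{Systems} are preparatory. Section~\ref{Main} contains the main theorem and the extremal examples, Section~\ref{Exact} the exact threshold, and Section~\ref{Index} an application to the index.

\section{Preliminaries}
\label{Preliminaries}

We write $|\alpha|$ for the length of $\alpha$, $\sigma(\alpha)$ for its sum and $\Sigma(\alpha)$ for its set of subsequence sums, {\em including the empty sum}. Juxtaposition means concatenation, and exponents denote multiplicities. Subsequences are regarded as sets of positions.

Recall that a zero-free sequence in a group of order $u$ has fewer than $u$ terms, and that each of its terms enlarges the sumset of the preceding ones. We also need the theorem of Scherk and Kemperman~\cite{Sch,Kem}, in iterated form.

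\begin{prop}\label{KS}
Let $A_1,\dots,A_t$ be finite subsets of an abelian group, each containing $0$. If $a_1+\dots+a_t=0$ with $a_i\in A_i$ forces all $a_i=0$, then $|A_1+\dots+A_t|\ge1+\sum_i(|A_i|-1)$.
\end{prop}

A {\em weighted group} is a group $\Gamma=\Z\oplus F$, with $F$ finite abelian, together with the {\em weight} $w(t,f)=|F|t$. Every finitely generated abelian group of rank one is a weighted group, the weight being unique up to sign. At most $y$ elements have weights in $[1,y]$.

If $w(g)>0$, then $\Gamma/\gen g$ has order $w(g)$. The cosets of $\gen g$ will be called {\em lines}. The points of a line are ordered by weight, and a {\em segment} is a nonempty finite set of consecutive points.

A {\em lift} of a sequence in $G$ consists of a weighted group $\Gamma$, a homomorphism $\varphi\colon\Gamma\to G$ and a preimage of each term. A term and its preimage are denoted by the same letter.

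\begin{prop}\label{lift}
\begin{enumerate}
\item[a)] Given $\varphi\colon\Gamma\to G$, let $W$ be the least positive weight of an element of $\ker\varphi$. There is a character $\chi$ of $G$ such that $L_\chi(\alpha)<1$ whenever $\alpha$ is lifted to $\Gamma$ with positive weights of total less than $W$.
\item[b)] A small sequence has a lift with positive weights of total less than $n$.
\end{enumerate}
\end{prop}

\begin{pf}
a) The weights in $\ker\varphi$ are multiples of $W$. So $\chi(\varphi(x))=w(x)/W$ defines a character of $\varphi(\Gamma)$, and it extends to $G$.

b) Let $L_\chi(\alpha)<1$ and $\Gamma=\{(a,t)\in G\times\R:\chi(a)=t+\Z\}$. Since $\Gamma/\gen{(0,1)}\cong G$, this is a weighted group with $w(a,t)=nt$. Lift each term with $t\in(0,1]$.\qed
\end{pf}

Let $g\in\Gamma$ have weight $u>0$. A {\em block} with {\em coefficient} $j\ge1$ is a subsequence with sum $jg$.

\begin{prop}\label{blocks}
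\begin{enumerate}
\item[a)] Any $u$ terms with weights in $[1,y]$ contain a block with coefficient at most $y$.
\item[b)] Let $A\ge2$ be an integer and $v>0$. Let $\beta$ have at least $2A^3v$ terms, all with weights in $[v,Av]$, and let $g$ be a most frequent term of $\beta$, of multiplicity $m$. Then any $2A^3v$ or more terms of $\beta$ contain a block of length at most $u$ and coefficient at most $m$.
\end{enumerate}
\end{prop}

\begin{pf}
a) Some nonempty subsequence has sum in $\gen g$, and its weight is in $[1,uy]$.

b) There are at most $Av$ distinct terms, so $m\ge A$. A line has at most $A$ points with weights in $[v,Av]$. Hence the given terms can be distributed into $Am$ layers, the terms of each layer lying on distinct lines. The $\lfloor m/A\rfloor\ge m/(2A)$ largest layers together have at least $Av\ge u$ terms. By Proposition~\ref{KS} in $\Gamma/\gen g$, some nonempty subsequence with at most one term from each of these layers has sum in $\gen g$. A minimal such subsequence has length at most $u$ and weight at most $(m/A)Av\le mu$.\qed
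\end{pf}

\section{Runs}
\label{Runs}

Fix a sequence $\rho$ in $G$, an element $g\in G$ and an integer $M$ with $1\le M<\ord(g)$. Put $P=\{0,g,\dots,(M-1)g\}$, and for $\delta\subseteq\rho$ put
\[
B(\delta)=\Sigma(\delta)+P.
\]
Translates of $P$ are called {\em windows}. (Counting disjoint windows is also a tool in~\cite{YY}.)

Join each $z\in G$ to $z+g$. The connected components of a subset of $G$ are its {\em runs}. A run is {\em open} if it is not a complete coset of $\gen g$. An open run $U$ is a progression with difference $g$, whose first element we denote by $c(U)$. Each run of $B(\delta)$ contains a window. Let $r(\delta)$ be the number of open runs of $B(\delta)$.

If $x$ is a term of $\rho\setminus\delta$, then $B(\delta x)=B(\delta)\cup(B(\delta)+x)$. Suppose that exactly $i$ runs of $B(\delta)+x$ are disjoint from $B(\delta)$. Then
\begin{equation}\label{create}
|B(\delta x)|\ge|B(\delta)|+iM\qquad\text{and}\qquad r(\delta x)\le r(\delta)+i.
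\end{equation}
We call $\delta$ {\em saturated} if $i=0$ for all such $x$.

Every extension $\delta'$ of a saturated $\delta$ is saturated. Indeed, each run of $B(\delta')+x$ contains a run of $B(\delta)+s+x$ for some $s\in\Sigma(\delta'\setminus\delta)$, and this run meets $B(\delta)+s$. By induction, each run of $B(\delta')$ contains a run of $B(\delta)$, and so $r(\delta')\le r(\delta)$.

\begin{lem}\label{windows}
There are a saturated $\delta_0\subseteq\rho$ and a set $E\subseteq\Sigma(\delta_0)$ such that the windows $e+P$, $e\in E$, are pairwise disjoint, $|\delta_0|\le|E|-1$ and $r(\delta_0)\le|E|$. Moreover, each term of $\delta_0$ produces a subsequence sum whose window is disjoint from the windows of all sums of the preceding terms.
\end{lem}

\begin{pf}
Start with the empty sequence and $E=\{0\}$. As long as some term $x$ has $i\ge1$ in~(\ref{create}), append it. Each of the $i$ new runs contains a window $e+P$ with $e$ a subsequence sum; add these $i$ elements $e$ to $E$.\qed
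\end{pf}

A saturated $\delta$ is {\em stable} if $|\delta'|+r(\delta')>|\delta|+r(\delta)$ whenever $\delta'\subseteq\rho$ is obtained by appending one or two terms to $\delta$. The next lemma is the key step.

\begin{lem}\label{cover}
Let $\delta$ be stable, and let $U_0$ be an open run of $B=B(\delta)$. Then $g$ and the terms of $\rho\setminus\delta$ have a lift $(\Gamma,\varphi)$ with $1\le w(g)\le r(\delta)$, and there is a set $I\subset\Gamma$ such that:
\begin{enumerate}
\item[a)] $I$ meets each line $\Lambda$ in a segment $I_\Lambda$ with at least $M$ points, and $0\in I$;
\item[b)] $z\mapsto c(U_0)+\varphi(z)$ maps $I$ injectively into $B$;
\item[c)] $I_\Lambda+x$ meets $I_{\Lambda+x}$ for all lines $\Lambda$ and all terms $x$ of $\rho\setminus\delta$;
\item[d)] $|w(x)|\le|(B+x)\setminus B|$ for all terms $x$ of $\rho\setminus\delta$.
\end{enumerate}
\end{lem}

\begin{pf}
Let $x$ be a term of $\rho\setminus\delta$. Stability gives $r(\delta x)=r(\delta)$. So inclusion is a bijection from the open runs of $B$ to those of $B(\delta x)$. The reflection $z\mapsto\sigma(\delta)+(M-1)g+x-z$ interchanges $B$ and $B+x$, hence the same is true for the open runs of $B+x$.

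Thus for each open run $U$ of $B$, the run $U+x$ meets exactly one run $\pi_xU$ of $B$, and $\pi_x$ is a permutation of the open runs. Let $e_x(U)$ be the signed number of steps from $c(\pi_xU)$ to $c(U)+x$ along the open run of $B(\delta x)$ that contains them.

Let $\Omega$ be the set of pairs $(U,t)$, with $U$ an open run of $B$ and $t\in\Z$. Project $(U,t)$ to $c(U)+tg\in G$. The permutations
\[
\tilde g(U,t)=(U,t+1),\qquad\tilde x(U,t)=(\pi_xU,\ t+e_x(U))
\]
of $\Omega$ project to the translations by $g$ and $x$, and $\tilde g$ commutes with $\tilde x$.

We claim that $\tilde x$ and $\tilde y$ commute for any two terms $x,y$ of $\rho\setminus\delta$. By stability, $r(\delta xy)\ge r(\delta)-1$. So at most one pair of open runs of $B$ lies in a common run of $B(\delta xy)$, and at most one open run of $B$ lies in a run of $B(\delta xy)$ that is not open.

The set $U+x+y$ meets $\pi_xU+y$, which meets $\pi_y\pi_xU$. By symmetry, both $\pi_y\pi_xU$ and $\pi_x\pi_yU$ lie in the run of $B(\delta xy)$ containing $U+x+y$. Therefore the commutator of $\pi_x$ and $\pi_y$ moves at most two runs. Being an even permutation, it is the identity.

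If the run of $B(\delta xy)$ containing $U+x+y$ is open, then $e_x(U)+e_y(\pi_xU)$ and $e_y(U)+e_x(\pi_yU)$ both count the steps along it from $c(\pi_y\pi_xU)$ to $c(U)+x+y$. So these two numbers agree for all $U$ with at most one exception. Their sums over all $U$ are equal, hence there is no exception. This proves the claim.

Let $\Gamma$ be the abelian group generated by $\tilde g$ and all the $\tilde x$, modulo the stabilizer of $(U_0,0)$. We identify it with the orbit of $(U_0,0)$. The orbit is a union of at most $r(\delta)$ sets $\{U\}\times\Z$, which are the lines. So $\Gamma$ is a weighted group with $1\le w(g)\le r(\delta)$, and the projection defines $\varphi$. Let $I$ consist of the points $(U,t)$ of the orbit with $0\le t<|U|$. Then a), b) and c) hold by construction.

For d), take weights in the equations $\tilde x(U,0)=(\pi_xU,e_x(U))$ and sum over the $w(g)$ lines. This gives $w(x)=\sum_Ue_x(U)$, the sum being over the runs of the orbit. If $e_x(U)>0$, the first $e_x(U)$ elements of $\pi_xU$ are outside $B+x$. If $e_x(U)<0$, the first $|e_x(U)|$ elements of $U+x$ are outside $B$. Since $|B\setminus(B+x)|=|(B+x)\setminus B|$, the bound follows.\qed
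\end{pf}

\begin{prop}\label{core}
Let $\delta_0\subseteq\rho$ be saturated, with $|\delta_0|+r(\delta_0)\le t$. Suppose that $g^M\tau$ is zero-free for each $\tau\subseteq\rho$ with $|\tau|\le t$. Then there are $\delta\subseteq\rho$ with $|\delta|\le t-1$ and a character $\chi$ with the following property: if $M'\ge M$, $\tau\subseteq\rho\setminus\delta$ and $g^{M'}\delta\tau$ is zero-free, then $L_\chi(g^{M'}\tau)<1$.
\end{prop}

\begin{pf}
Let $\delta_1$ be a longest extension of $\delta_0$ with $|\delta_1|+r(\delta_1)\le t$; it is stable. As $g^M\delta_1$ is zero-free, $-g\notin B(\delta_1)$. So $0$ is the first element of an open run $U_0$, and we apply Lemma~\ref{cover} to this run.

For $\tau\subseteq\rho\setminus\delta_1$ and $M'\ge M$, consider the subset $Y=I+\Sigma(g^{M'-M}\tau)$ of $\Gamma$. By c) and induction, $Y$ meets each line in a segment. Also $\varphi(Y)\subseteq\Sigma(g^{M'-1}\delta_1\tau)$. Hence
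\begin{equation}\label{avoid}
\text{if $g^{M'}\delta_1\tau$ is zero-free, then $-g\notin\varphi(Y)$.}
\end{equation}
In that case all points of $Y$ on the line $\gen g$ have nonnegative weights, because $0\in Y$ and $-g\notin Y$.

The terms of $\rho\setminus\delta_1$ with nonpositive weights form a zero-free sequence in $\Gamma/\gen g$. Otherwise a nonempty subsequence $\tau$ of them, with $|\tau|\le w(g)\le r(\delta_1)$, has sum in $\gen g$. Since $g^M\delta_1\tau$ is zero-free, this sum has nonnegative weight. So it is $0$, which is impossible.

Let $\delta_2$ start with all these terms. Keep appending terms of $\rho\setminus\delta_1$ as long as they enlarge the image $X$ of $\Sigma(\delta_2)$ in $\Gamma/\gen g$. Every term of $\delta_2$ enlarges $X$, so $|\delta_2|\le w(g)-1$. Thus $\delta=\delta_1\delta_2$ has at most $t-1$ terms.

The terms of $\rho\setminus\delta$ have positive weights, and $X$ is invariant under them. Let $\Gamma'$ be the subgroup generated by these terms and $g$. Every line of $\Gamma'$ belongs to $X$. Choose $z\in\Gamma'\cap\ker\varphi$ of least positive weight, and let $\chi$ be given by Proposition~\ref{lift}~a) for $\Gamma'$.

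Suppose that $g^{M'}\delta\tau$ is zero-free but $y=M'g+\sigma(\tau)$ satisfies $w(y)\ge w(z)$. We show that $z-g$ belongs to $Y=I+\Sigma(g^{M'-M}\delta_2\tau)$, which contradicts~(\ref{avoid}). It suffices to find points of $Y$ on the line of $z$ with weights at least and at most $w(z-g)$. Below, $\Lambda$ ranges over the lines of $\Gamma'$, and $a_\Lambda$ is the first point of $I_\Lambda$.

Choose $b_\Lambda\in\Sigma(\delta_2)\cap\Lambda$. Each $a_\Lambda+b_{-\Lambda}$ is a point of $Y$ on $\gen g$, so $\sum_\Lambda(w(a_\Lambda)+w(b_\Lambda))\ge0$. By averaging, there are lines $\Lambda,\Lambda'$ such that $a_\Lambda+b_{\Lambda'}$ lies on the line of $z-y$ and has nonnegative weight. Then $a_\Lambda+b_{\Lambda'}+y-g$ is a point of $Y$ on the line of $z$, with weight at least $w(z-g)$.

For the other point, note that $I_\Lambda+z$ and $I_{\Lambda+z}$ are disjoint, by b). The average of $w(a_\Lambda+z)-w(a_{\Lambda+z})$ is $w(z)>0$, so $I_\Lambda+z$ comes after $I_{\Lambda+z}$ for some $\Lambda$.

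This property passes from $\Lambda$ to $\Lambda+x$ for each term $x$ of $\rho\setminus\delta$. Indeed, by c) there are $p\in I_\Lambda$ and $p'\in I_{\Lambda+z}$ with $p+x,\,p'+x\in I$, and $p+x+z$ comes after $p'+x$. These terms generate the finite group $\Gamma'/\gen g$, so the property holds for $\Lambda=\gen g$. Since $0\in I$, the segment of $I$ on the line of $z$ comes before $z$. This gives the second point.\qed
\end{pf}

\section{Systems of blocks}
\label{Systems}

Proposition~\ref{core} requires many copies of one element, and a zero-free sequence need not have them. We imitate such copies by blocks, in the spirit of the behaving sequences of~\cite{SC}.

Let $\alpha=g^m\rho$ with $m\ge1$. A {\em system} is a list of disjoint subsequences $\beta_1,\dots,\beta_s$ of $\rho$, again called blocks, such that
\[
\sigma(\beta_i)=j_ig,\qquad 1\le j_i\le m+j_1+\dots+j_{i-1}.
\]
Its {\em total} is $M'=m+j_1+\dots+j_s$. Each of $g,2g,\dots,M'g$ is the sum of a nonempty subsequence of $g^m\beta_1\cdots\beta_s$. So if $\alpha$ is zero-free, then $g^{M'}\tau$ is zero-free for every $\tau\subseteq\rho$ disjoint from the blocks.

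\begin{prop}\label{transfer}
Let $\alpha=g^m\rho$ be zero-free. Suppose that, after the removal of any $t+b$ or fewer terms from $\rho$, there is a system with total at least $M$ and blocks of length at most $b$.
\begin{enumerate}
\item[a)] If some saturated $\delta_0\subseteq\rho$ has $|\delta_0|+r(\delta_0)\le t$, then $d(\alpha)\le t-1$.
\item[b)] If $k\ge2$, $M>n/k$ and $t=2k-3$, then $d(\alpha)\le2k-4$.
\end{enumerate}
\end{prop}

\begin{pf}
The sequence $g^M\tau$ is zero-free whenever $\tau\subseteq\rho$ and $|\tau|\le t+b$. For a), take $\delta$ and $\chi$ from Proposition~\ref{core}. Choose a system in $\rho\setminus\delta$ with total $M'\ge M$ and blocks of length at most $b$, and let $\tau$ consist of the other terms of $\rho\setminus\delta$. The sequences $g^{M'}\delta\tau$ and $g^M\delta\beta_i$ are zero-free, so $L_\chi(g^{M'}\tau)<1$ and $L_\chi(\beta_i)<1$.

The numbers $L_\chi(\beta_i)$ and $j_iL_\chi(g)$ lie in $(0,1)$ and are congruent modulo 1. Hence they are equal, and $L_\chi(\alpha\setminus\delta)=L_\chi(g^{M'}\tau)<1$.

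In b), Lemma~\ref{windows} yields $|E|\le k-1$, so $|\delta_0|+r(\delta_0)\le2k-3$ and a) applies.\qed
\end{pf}

Systems will be built in a lift, where $u=w(g)$. Once the total is at least $y$, Proposition~\ref{blocks}~a) lets us {\em absorb} any collection of terms with weights in $[1,y]$. This means that we add blocks of length at most $u$ until fewer than $u$ of these terms are unused. The total is always the combined weight of the terms used, including $g^m$, divided by $u$.

\begin{prop}\label{boot}
There is an absolute constant $C_1\ge16$ with the following property. Let $k\ge2$, and let $\alpha$ be zero-free. Suppose that $\ell\ge n/k+C_1k$ of its terms have a lift with weights in $[1,\ell/4]$, and that at least half of these weights are at most $4k$. Then $d(\alpha)\le2k-4$.
\end{prop}

\begin{pf}
Put $A=256$, $K=9A^3$ and $C_1=10K$. Number the lifted terms so that $w_1\le\dots\le w_\ell$. Thus $w_i\le4k$ for $i\le\ell/2$, and in particular for $i\le2Kk$.

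{\em Case 1: $w_{2Kk}\le Aw_{Kk}$.} Let $\beta$ consist of the terms with indices in $(Kk,2Kk]$. Let $g$ be its most frequent term, with multiplicity $m$ in $\beta$ and weight $u\le4k$. Write $\alpha=g^m\rho$ and remove any $6k$ or fewer terms from $\rho$.

By Proposition~\ref{blocks}~b), some system uses all but at most $8A^3k$ of the remaining terms of $\beta$. Its total is at least $(A^3-6)k/A\ge4k$. Next absorb the terms with indices in $(2Kk,\ell/2]$. Their weights are at least $u$, so the total becomes at least $\lfloor\ell/2\rfloor-2Kk-10k\ge\ell/4$. Now all terms with indices greater than $2Kk$ can be absorbed. The total is then at least $\ell-2Kk-10k>n/k$, and Proposition~\ref{transfer}~b) applies with $b=4k$.

{\em Case 2: $w_{2Kk}>Aw_{Kk}$.} Here $w_{Kk}<k/64$, so $k>64$. Let $h$ be the largest index $i\le k$ with $w_i>i/32$; it exists because $w_1\ge1$. Then $h<k/2$, and the terms with indices in $(h,2h]$ have weights in $[h/32,h/16]$. Let $g$ be the most frequent of them, and $u=w(g)$. Proposition~\ref{blocks}~b), with 2 in place of $A$, gives a system that uses at least half of these terms. Its total is at least $h/4$.

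Extend this system as far as possible by terms with indices in $(2h,k]$, and let $m'$ be the final total. The terms with indices in $(2h,\min(k,32m')]$ have weights in $[u,m']$, so fewer than $u$ of them are unused. Hence
\[
m'\ge\min(k,32m')-2h-u\ge\min(k,32m')-9m',
\]
which implies $m'\ge k/10$.

Replace the first $k$ terms by $g^{m'}$. The resulting sequence $\alpha'=g^{m'}\rho$ is zero-free, and $d(\alpha)\le k+d(\alpha')$. Remove any $6k$ or fewer terms from $\rho$. The terms with indices in $(k,Kk]$ can be absorbed, which raises the total above $4k$. Then so can the terms with indices in $(2Kk,\ell/2]$. At least $\ell/4$ of the latter are used, each of weight greater than $Au$, so the total exceeds $64\ell>4n/k$.

Proposition~\ref{transfer}~b), with $\lceil k/4\rceil$ in place of $k$, gives $d(\alpha')\le k/2-2$. Therefore $d(\alpha)\le2k-4$.\qed
\end{pf}

\section{The main result}
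\label{Main}

To start using Proposition~\ref{boot} we need one lift, however crude. The next proof uses the subadditive function of Erd\H{o}s and Heilbronn~\cite{EH} and Olson~\cite{O}, and it ends with a partial sum argument of the kind used by Lambert~\cite{La}.

\begin{lem}\label{crude}
Let $C_2=5000$. After the deletion of at most $C_2\sqrt n$ terms, each zero-free sequence $\alpha$ in $G$ has a lift with weights in $[1,C_2\sqrt n]$.
\end{lem}

\begin{pf}
Choose a subgroup $H$ that maximizes $|\alpha\cap H|-4000\sqrt{|H|}$, and put $h=|H|$. Comparison with $G$ shows that at most $4000\sqrt n$ terms lie outside $H$; delete them. If $h=1$, nothing is left. Otherwise each proper subgroup of $H$ misses more than $1000\sqrt h$ of the remaining terms.

Build a subsequence with sumset $S$, where $s=|S|$, as follows. While $s\le h/2$, append an unused term that enlarges $S$ by more than $\sqrt s/100$, if there is one. Each step increases $\sqrt s$ by at least $1/300$, so there are at most $300\sqrt h$ steps. If $s$ exceeds $h/2$, repeat the construction with the unused terms. It cannot exceed $h/2$ again: the two sumsets would add up to $H$, and any further term would complete a zero sum.

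So, having used at most $600\sqrt h$ terms, we obtain $S\subset H$ with $s\le h/2$ such that
\[
\lambda(x):=|(S+x)\setminus S|\le\sqrt s/100
\]
for all $x$ in the set $T$ of values of the unused terms. Delete the used terms. The set $T$ generates $H$, so $\lambda(x)\ge1$ for some $x\in T$, and $\sqrt s\ge100$.

Put $M=\lceil2\sqrt s\,\rceil\le2\sqrt n$ and $D=\{y\in H:\lambda(y)\le s/4\}$. From $\sum_y|S\cap(S+y)|=s^2$ we get $|D|\le4s/3$. Thus $|D|<h$ and $|D|\le M^2/3$. Since $\lambda(y+y')\le\lambda(y)+\lambda(y')$, the set $D$ contains all sums of at most $3M$ elements of $T$, repetitions allowed.

Some $g\in T$ has order greater than $M$. If not, adjoin elements of $T$ to the trivial subgroup, one at a time, until its order exceeds $|D|$. The successive indices $e_i$ satisfy $e_i\le M$ and $\prod e_i\le M^3$. By the concavity of the logarithm, $\sum(e_i-1)\le3M$. So the subgroup obtained lies in $D$, which is absurd.

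Apply Section~\ref{Runs} to this $g$ and $M$, with $\rho$ consisting of $M$ copies of each element of $T$. Let $\delta$ be a longest subsequence of $\rho$ with
\[
|\delta|\le M\qquad\text{and}\qquad|\delta|+r(\delta)\le2|B(\delta)|/M;
\]
the empty sequence qualifies. Since $B(\delta)\subseteq D$, in fact $|\delta|+r(\delta)\le2M/3$. So each extension of $\delta$ by one or two terms violates the second inequality. By~(\ref{create}), it follows that $\delta$ is saturated and stable, and that $|(B(\delta)+x)\setminus B(\delta)|<M/2$ for $x\in T$. Also $r(\delta)\ge1$. Otherwise saturation would make $B(\delta)$ invariant under $T$, hence equal to $H$.

Lemma~\ref{cover} now lifts all elements of $T$ to a group $\Z\oplus F$, with weights in $[-M,M]$ and $|F|\le w(g)\le M$. Fewer than $M$ terms of $\alpha$ have weight zero.

Suppose that at least $3M$ terms have positive weights and at least $3M$ have negative weights. Add up $3M$ terms, taking a negative one exactly when the current sum has positive weight. All $3M+1$ partial sums have weights in $(-M,M]$, and there are at most $3M$ such elements. Two partial sums coincide, a contradiction.

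So deleting at most $4M$ further terms leaves weights of one sign, which we may take to be positive.\qed
\end{pf}

\begin{thm}\label{main}
There is an absolute constant $C$ such that, for every integer $k\ge2$, each zero-free sequence of length greater than $n/k+Ck$ in an abelian group of order $n$ has defect at most $2k-4$.
\end{thm}

\begin{pf}
Let $C=(C_1+2)^2C_2^2$, and let $\alpha$ be zero-free of length $\ell>n/k+Ck$. We apply Proposition~\ref{boot} three times.

First put $k_1=\lceil C_2\sqrt n\,\rceil$. Then $\ell>2\sqrt{Cn}\ge(C_1+2)k_1$. By Lemma~\ref{crude}, at least $(C_1+1)k_1\ge n/k_1+C_1k_1$ terms have a lift with weights in $[1,k_1]$. Hence $d(\alpha)\le2k_1\le\ell/2$.

By Proposition~\ref{lift}~b), at least $\ell/2$ terms now have a lift with positive weights of total less than $n<k\ell$. Fewer than $\ell/4$ of these weights exceed $4k$. So at least $\ell/4\ge n/(4k)+4C_1k$ of them lie in $[1,4k]$. Proposition~\ref{boot}, with $4k$ in place of $k$, gives $d(\alpha)\le8k$.

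Finally, lift $\ell-8k$ terms with positive weights of total less than $k\ell$. Fewer than $8k$ weights exceed $\ell/8$; discard the corresponding terms. At least $\ell-16k\ge\max(\ell/2,\,n/k+C_1k)$ terms remain, and fewer than $\ell/4$ of them have weights greater than $4k$. Proposition~\ref{boot} yields $d(\alpha)\le2k-4$.\qed
\end{pf}

\begin{cor}\label{asymptotic}
A zero-free sequence in $G$ of length $\ell\ge\sqrt{6Cn}$ has defect at most $2n/\ell+12Cn^2/\ell^3-2$.
\end{cor}

\begin{pf}
Put $\eta=Cn/\ell^2\le1/6$ and $k=\lfloor(1+6\eta)n/\ell\rfloor+1$. Then $2\le k\le3n/\ell$ and $k(\ell-Ck)>(1+6\eta)(1-3\eta)n\ge n$. So Theorem~\ref{main} applies.\qed
\end{pf}

The following examples show that these bounds are sharp. Related sequences with three distinct terms occur in~\cite{XY,ZYL,YY}.

\begin{prop}\label{examples}
Let $k\ge2$.
\begin{enumerate}
\item[a)] If $k$ divides $n$ and $n\ge12k(3k^2+1)$, then $\Z_n$ contains a zero-free sequence of length $n/k+k-2$ and defect at least $2k-2$.
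\item[b)] If $u>k$, $u\equiv1\pmod k$ and $n\ge12ku$, then $\Z_n$ contains a zero-free sequence of length at least $n/k-3u$ and defect greater than $2k-2-k^2/u$.
\end{enumerate}
\end{prop}

\begin{pf}
In a) put $u=3k^2+1$ and $a=k-1$. In b) choose $a\in[3k,4k-1]$ with $a+1\equiv n\pmod k$. In both cases define the integer $b$ by $n=u(a-k+1)+k(b+k)$, so that $b\ge n/k-3u-k$. Consider
\[
\alpha=k^b\,u^a\,(k-u)^{k-1},
\]
which has the required length.

Its integer subsequence sums $ik+ju+t(k-u)$ lie in $(-n,2n)$. Such a sum is $0$ only if $(i+t)k=(t-j)u$. As $t-j<k$ and $\gcd(u,k)=1$, this forces $i=j=t=0$. The sum is $n$ only if $(j-t-a+k-1)u=(b+k-i-t)k$. Then $j-t-a+k-1$ is a positive multiple of $k$, whereas it is less than $k$. So $\alpha$ is zero-free.

Suppose that deleting at most $2k-3$ terms leaves a sequence $\kappa$ with $L(q\kappa)<n$; if this is impossible, we are done. More than $n/(2k)$ copies of $k$ remain, so $\overline{qk}<2k$.

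In a), $k$ divides $\overline{qk}$. Hence $\overline{qk}=k$ and $q\equiv1\pmod{n/k}$. The remaining copies of $k$ contribute more than $n-3k^2$ to $L(q\kappa)$. Both $\overline{qu}$ and $\overline{q(k-u)}$ exceed $3k^2$, as one sees modulo $n/k$. So all $2k-2$ terms different from $k$ were deleted, a contradiction.

In b), more than $k$ copies of $u$ remain. So $k\cdot\overline{qu}$ and $u\cdot\overline{qk}$ are both less than $n$. Being congruent, they are equal, which gives $\overline{qk}=k$ and $\overline{qu}=u$. The copies of $k$ contribute more than $n/2$, and $\overline{q(k-u)}=n+k-u>n/2$. Hence all $k-1$ copies of $k-u$ were deleted. The other terms of $\alpha$ add up to $n+(k-1)u-k^2$, so more than $k-1-k^2/u$ of them were deleted as well.\qed
\end{pf}

For $k\ge3$, apply b) with $k-1$ in place of $k$ and $u=(k-1)^2+1$. This shows that the defect $2k-4$ in Theorem~\ref{main} is attained in $\Z_n$ for all large $n$. Letting $k\to\infty$ with $k=o(u)$ and $ku=o(n)$ shows that the factor 2 in Corollary~\ref{asymptotic} is optimal at every scale between $\sqrt n$ and $n$.

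\section{The exact threshold in large groups}
\label{Exact}

By Proposition~\ref{examples}~a), the bound $n/k+Ck$ cannot be replaced by anything less than $n/k+k-2$. For large $n$ this value is the right one.

\begin{thm}\label{exact}
For each $k\ge2$ there is $n_0(k)$ such that each zero-free sequence of length greater than $n/k+k-2$ in an abelian group of order $n\ge n_0(k)$ has defect at most $2k-4$.
\end{thm}

\begin{pf}
For $k=2$ this is the theorem of~\cite{SC,Y}, in the form given by Lev~\cite{Lev}: a zero-free sequence with fewer than $2\ell$ subsequence sums, where $\ell$ is its length, consists of positive multiples of one element $a$, with coefficients adding up to less than $\ord(a)$.

Let $k\ge3$, and suppose that there are counterexamples $\alpha$ with $n\to\infty$. Thus their lengths $\ell$ and defects satisfy
\begin{equation}\label{counter}
n<k(\ell-k+2),\qquad d(\alpha)\ge2k-3.
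\end{equation}
Fix a nonprincipal ultrafilter on the list of counterexamples. All statements below are meant to hold on a set belonging to the ultrafilter. The word ``bounded'' and the symbol $O(1)$ are understood in the same way.

{\em Step 1. The group is almost covered by $k$ windows.}
By Theorem~\ref{main} for $k+1$, all but $O(1)$ terms have a lift with positive weights of total less than $k\ell$. At least $\ell/2$ of them have weights at most $4k$, and these take at most $4k$ values. Among the values with unbounded multiplicity let $g$ have least weight, and write $\alpha=g^m\rho$ with $m$ this multiplicity. Only $O(1)$ lifted terms are lighter than $g$ or heavier than $\ell/4$.

Remove boundedly many terms from $\rho$. Absorbing first the terms of weight at most $4k$, and then those of weight at most $\ell/4$, we obtain a system with total at least $\ell-O(1)$ and blocks of length at most $4k$. So the hypothesis of Proposition~\ref{transfer} holds with $t=2k-1$, $b=4k$ and some $M=\ell-O(1)$.

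Take $\delta_0$ and $E$ from Lemma~\ref{windows}. We have $|E|\le k$ since $(k+1)M>n$, and $|E|\ge k$ by Proposition~\ref{transfer}~a) and~(\ref{counter}). Thus $|\delta_0|\le k-1$, and the $k$ disjoint windows $e+P$ leave only $O(1)$ elements of $G$ uncovered. It follows that each coset of $\gen g$ contains the same number $p$ of these windows, and
\[
\ord(g)=pM+O(1),\qquad|G/\gen g|=k/p.
\]
For each term $x$ of $\rho\setminus\delta_0$, the element $-x-g$ is uncovered. So $\alpha$ has boundedly many distinct terms.

{\em Step 2. Four auxiliary facts.}
Let $G^*$ be the ultraproduct of the groups $G$. We view $\alpha$ as a sequence in $G^*$ with finitely many distinct terms. Write $y\approx y'$ if $y-y'$ is a bounded multiple of $g$, and let $\bG$ be the quotient of $G^*$ by these multiples. For $\tau\subseteq\alpha$, let $\bS(\tau)\subseteq\bG$ be the set of sums of the bounded subsequences of $\tau$.

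The $k$ elements of $E$ are distinct in $\bG$, and each term of $\delta_0$ enlarges $\bS$ of the preceding terms. Each window is followed, after $O(1)$ uncovered elements, by one of the $k$ windows. So $E+Mg=E$ in $\bG$. Note that $Mg\approx0$ exactly when $p=1$.

(A) {\em The sum of a nonempty bounded subsequence is never $-jg$ with $j\ge0$ and $M-j$ positive and unbounded.} This follows from the systems of Step~1. In particular, such a sum is a positive bounded multiple of $g$ if it is $\approx0$. For $p=1$, it is $\approx0$ as soon as it lies in $\gen g$.

(B) {\em If $E'$ is $E$ or $-E$, $\delta$ is bounded and $E'\subseteq\bS(\delta)$, then $\bS(\alpha\setminus\delta)\subseteq-E'$.} Indeed, the windows $e+P$, $e\in E'$, are disjoint and cover all but $O(1)$ elements. So an element not in $E'$ modulo $\approx$ has the form $e+jg$, with $j$ and $M-j$ positive and unbounded. By (A), it is not the negative of a bounded subsequence sum of $\alpha\setminus\delta$. In particular $0\in E$ in $\bG$.

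Next let $\Pi$ be a finite subgroup of $\bG$, and let $\Gamma$ be its preimage in $G^*$. This is a weighted group with $w(g)=|\Pi|$. Being finitely presented, it has a homomorphism $\varphi\colon\Gamma\to G$ induced by the inclusion $\Gamma\subset G^*$. The map $\varphi$ is injective on the torsion subgroup, and it lifts the terms that lie in $\Gamma$. Let $z\in\ker\varphi$ have least positive weight. This weight is unbounded, since $w(g)z=w(z)g$.

(C) {\em Suppose that a subsequence of $\alpha$ consists of terms in $\Gamma$ and of a bounded part of $\rho$ with sum in $\Gamma$. Then its sum in $\Gamma$ is not $z+jg$ with $j\ge0$.}

Assume the contrary, and treat the bounded part as one term. We may include all of $g^m$; subject to this, take a shortest such subsequence. If it has at least $w(g)$ terms besides $g^m$, then by (A) they contain a block with bounded positive coefficient. This block cannot be dropped, so $j$ is bounded. Otherwise the total weight is at most $mw(g)+O(1)$. In both cases $j\le m$. Dropping $j$ copies of $g$ leaves a nonempty subsequence with sum $z$, which is a zero sum in $G$.

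Together with Proposition~\ref{lift}~a), (C) gives the following criterion. {\em If $\delta\subseteq\rho$ is bounded and each line of $\Gamma$ contains a subsequence sum of $\delta$ with nonnegative weight, then the terms of $\alpha\setminus\delta$ that lie in $\Gamma$ and have positive weights form a small sequence.} Taking $\Pi=\{0\}$, we see that at least $2k-3$ terms are $\not\approx0$.

(D) {\em If $p\ge2$ and some term $x$ has $2x\not\approx0$, then at least $2k-2$ terms are $\not\approx0$.}

The terms $\approx0$ form a system, with total $M^*$ say. Since $-Mg\in E\subseteq\bS(\delta_0)$, we have $M^*\le M+O(1)$. It suffices to show that these terms together with $x$ are small.

Let $f$ be the order of $x$ modulo $\gen g$ in $G$, and write $fx=ig$ with $1\le i\le\ord(g)$. There is a character with $\chi(g)=1/\ord(g)$ and $\chi(x)=i/(f\ord(g))$. So we need $M^*+i/f<\ord(g)$. For $f=1$ this holds because $g^{M^*}x$ is zero-free. For $f\ge2$ it is clear unless $p=f=2$. In that case it holds because $2x\not\approx0$ makes $\ord(g)-i$ unbounded.

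{\em Step 3. All terms lie in a cyclic subgroup of $\bG$.}
Put $X=\bS(\alpha\setminus\delta_0)$; by (B), $X\subseteq-E$. Let $\Pi\subseteq X$ be the stabilizer of $X$, with preimage $\Gamma$. By (A), the terms of $\alpha\setminus\delta_0$ that lie in $\Gamma$ and have nonpositive weights are zero-free in $\bG$. Let $\delta_2$ start with them, and keep appending terms of $\alpha\setminus\delta_0$ that enlarge $\bS(\delta_2)$. In the end $\bS(\delta_2)=X$, and all terms outside $\delta_0\delta_2$ lie in $\Gamma$ and have positive weights.

Each line $\Lambda$ of $\Gamma$ contains subsequence sums $a_\Lambda$ of $\delta_0$ and $b_\Lambda$ of $\delta_2$. By (A), $w(a_\Lambda+b_{-\Lambda})\ge0$. By averaging, each line contains some $a_\Lambda+b_{\Lambda'}$ of nonnegative weight. The criterion now gives
\[
|\delta_0|+|\delta_2|\ge2k-3,\qquad\text{where }|\delta_0|\le k-1,\quad|\delta_2|\le|X|-1\le k-1.
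\]

We use the following remark. If each term of a sequence enlarges the sumset by exactly one element, then the sumset is a progression whose difference is the first term. This holds because the union of two intersecting progressions with the same difference is a progression. Note also that a progression through $0$ is either a subgroup or has trivial stabilizer.

Suppose first that $|X|=k$. Then $X=-E$, and (B) gives $\bS(\delta_0)=E$. One of $\delta_0,\delta_2$ has $k-1$ terms, so $E$ is a progression whose difference $x$ is a term. Therefore
\begin{equation}\label{intervals}
\bS(\delta_0)\subseteq J_0x,\qquad\bS(\alpha\setminus\delta_0)\subseteq J_1x,
\end{equation}
where $J_0$ is an interval of $k$ integers containing $0$, and $J_1=-J_0$. If $x$ does not have order $k$ in $\bG$, then $E$ has trivial stabilizer, and so $p=1$.

The other possibility is $|X|=k-1$, $|\delta_0|=k-1$, $|\delta_2|=k-2$. Then $X=J_1x$, where $x$ is a term and $J_1=[-s,k-2-s]$ with $0\le s\le k-2$.

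This $X$ is not a subgroup. For $p=1$, it would embed in the group $G/\gen g$ of order $k$. For $p\ge2$, a subgroup of order $k-1\ge2$ with one point added cannot be invariant under a nonzero translation, whereas $-E$ is. Hence $\Pi$ is trivial, exactly $2k-3$ terms are $\not\approx0$, and $2x\not\approx0$. By (D), $p=1$.

Whenever $p=1$, we have $n=k\ord(g)$, so $\ord(g)\le\ell-k+1$ by~(\ref{counter}). Consequently
\begin{equation}\label{few}
\text{$\alpha$ has at most $\ell-k$ disjoint nonempty subsequences with sums in $\gen g$.}
\end{equation}
If $k=3$, the three terms of $\delta_0\delta_2$ contain one such subsequence, and the other $\ell-3$ terms are $\approx0$. This contradicts~(\ref{few}). So $k\ge4$ in the present case.

The element $x$ generates $G/\gen g$, because $X$ meets $k-1$ of its $k$ classes. The only class missed by $-X$ is the class $\gamma$ of $(s+1)x$. By (A), each subsequence sum of $\delta_0$ outside the class $\gamma$ belongs to $-X$.

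Some term $a$ of $\delta_0$ satisfies $a\approx jx$ with $|j|<k$. This is clear if some term is outside $\gamma$. Otherwise $\gamma$ generates $G/\gen g$, since $\Sigma(\delta_0)$ meets all classes. Then, for three terms $a,a',a''$ of $\delta_0$, both $a+a'+a''$ and $a'+a''$ belong to $-X$, and we take their difference.

The term $a$ is not in $\gen g$, by (A). So adding or removing $a$ moves any subsequence sum of $\delta_0$ in the class $\gamma$ into $-X$. It follows that such a sum is $\approx(s+1)x$ or $\approx(s+1-k)x$. Thus~(\ref{intervals}) holds again, with $J_0=[s+1-k,s+1]$.

In both cases $J_0$ and $J_1$ contain $0$, have at most $k+1$ elements each, and satisfy $J_0+J_1\subseteq[1-k,k-1]$.

{\em Step 4. The element $x$ has order $k$ in $\bG$.}
Suppose not. Then $p=1$ and $x$ generates $G/\gen g$, so its order in $\bG$ is infinite or at least $2k$. Label each term $a$ by the integer $j$ in $J_0$ or $J_1$, according to~(\ref{intervals}), for which $a\approx jx$.

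Adding one label to an element of $J_i$ gives an integer at distance less than $2k$ from every element of $J_i$. So, by induction, all sums of labels from $\delta_0$ lie in $J_0$, and all sums of the other labels lie in $J_1$. Hence the positive labels add up to at most $k-1$, and the negative ones to at least $1-k$.

At least $2k-3$ labels are nonzero. Up to a change of sign, there are therefore exactly $k-1$ positive labels, all equal to 1. Each term with a negative label can be grouped with terms labelled 1 so that the labels cancel, and these groups can be chosen disjoint. Together with the terms labelled $0$, this gives $\ell-k+1$ disjoint subsequences with sums in $\gen g$, contrary to~(\ref{few}).

{\em Step 5. Conclusion.}
Now let $\Gamma$ be the preimage of the subgroup $\gen x$ of $\bG$. It contains all terms, and $w(g)=k$. The image of $\varphi$ contains the $k$ windows, so $\varphi$ is onto. Its kernel is torsion-free, hence equal to $\gen z$, and $w(z)=n$.

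Append the element $z-\sigma(\alpha)$ to $\alpha$, obtaining a sequence $\omega$ in $\Gamma$ with $\ell+1$ terms and sum $z$. Then
\begin{equation}\label{positive}
\text{each nonempty subsequence of $\omega$ with sum in $\gen g$ has weight at least $k$.}
\end{equation}
For a subsequence of $\alpha$, split it into minimal ones and use (A). For a subsequence containing the new term, apply (C) to its complement.

Call a subsequence {\em primitive} if its weight is positive and none of its nonempty proper subsequences has sum in $\gen g$. We claim that $\omega$ can be partitioned into primitive parts. If $z\in\gen g$, split $\omega$ into minimal nonempty subsequences with sums in $\gen g$. If $z\notin\gen g$ and some terms of $\alpha$ with positive weights have their sum on the line of $z$, take a minimal such collection as one part, and split the rest as before.

In the remaining case, let $\delta_3$ consist of the terms of $\alpha$ with nonpositive weights; $|\delta_3|\le k-1$ by~(\ref{positive}). Build $\delta_4$ from the other terms, appending terms as long as they enlarge $\bS(\delta_4)$. This set misses the line of $z$, so $|\delta_4|\le k-2$. The criterion, applied to the stabilizer of $\bS(\delta_4)$, shows that $\alpha\setminus\delta_3\delta_4$ is small. Hence $|\delta_3|=k-1$ and $|\delta_4|=k-2$. Then $\bS(\delta_4)$ misses exactly one element of $\gen x$, its stabilizer is trivial, and exactly $2k-3$ terms are $\not\approx0$. But $z\notin\gen g$ implies $|G/\gen g|<k$, that is, $p\ge2$. This contradicts (D), and the claim is proven.

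Choose a partition of $\omega$ into as many primitive parts as possible, say $\ell+1-t$ of them. No part can be split into two pieces of positive weight. So if each part is ordered with its terms of nonpositive weight first, all its proper initial sums have nonpositive weights.

For a part $\beta$, let $A_\beta\subseteq\Gamma/\gen g$ consist of the classes of its proper initial sums, including the empty one. Since $\beta$ is primitive, $|A_\beta|=|\beta|$. If some parts have weight less than $k$, choose one of them and add the class of its full sum to its set $A_\beta$; this class is new, by~(\ref{positive}) and primitivity.

A nontrivial representation of zero in $\sum_\beta A_\beta$ would give a nonempty subsequence with sum in $\gen g$ and weight less than $k$. By~(\ref{positive}) there is none. Proposition~\ref{KS} therefore gives $t\le k-1$, and even $t\le k-2$ if some part has weight less than $k$.

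If all parts have weight at least $k$, then $n\ge k(\ell+1-t)\ge k(\ell-k+2)$, contrary to~(\ref{counter}). Otherwise delete the terms of $\alpha$ lying in parts of length at least 2. There are at most $2t\le2k-4$ of them. The other terms of $\alpha$ have positive weights, and their total is less than $n$ because the part containing the new term is left out. By Proposition~\ref{lift}~a), they form a small sequence. This final contradiction to~(\ref{counter}) completes the proof.\qed
\end{pf}

\section{The index of a long minimal zero sequence}
\label{Index}

Let $\kappa$ be a sequence in $\Z_n$ with $L(q\kappa)<n$. Each least positive representative in $q\kappa$ is a multiple of $\gcd(q,n)$, so $\gcd(q,n)<n/|\kappa|$. In Theorem~\ref{main} the small subsequence has more than $n/k$ terms, hence $\gcd(q,n)<k$. Thus $q$ is coprime to $n$ whenever $n$ has no prime divisor less than $k$.

Recall that a minimal zero sequence is a nonempty sequence with sum zero whose proper subsequences are zero-free. Its {\em index} is the minimum of $L(q\alpha)$ over all $q$ coprime to $n$, and it is a multiple of $n$.

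\begin{prop}\label{index}
Let $k\ge2$, and suppose that $n$ has no prime divisor less than $k$. Then each minimal zero sequence in $\Z_n$ of length greater than $n/k+Ck+1$ has index at most $(2k-3)n$.
\end{prop}

\begin{pf}
Remove one term and apply Theorem~\ref{main}. For some $q$ coprime to $n$, all but at most $2k-3$ terms of $\alpha$ together contribute less than $n$ to $L(q\alpha)$. So $L(q\alpha)<(2k-2)n$.\qed
\end{pf}

Some condition on the prime divisors is necessary. Let $4\mid n$, and let $a,b$ be close to $n/4$, with $a+b=n/2$ and $b$ odd. Then $1^a(n/2+1)^b$ is a minimal zero sequence. For odd $q$, one of $\overline q$ and $\overline{q+n/2}$ exceeds $n/2$, so the index has order $n^2$. The same example, with one term removed, shows that Theorem~\ref{main} would fail if $q$ were required to be coprime to $n$.

\section{Concluding remarks}

For each $k$, Theorem~\ref{exact} and Proposition~\ref{examples} determine both the number of exceptional terms and the length threshold in large groups. Theorem~\ref{main} gives the same number of exceptional terms for all $n$ and $k$, with a threshold that is off by $O(k)$. No attempt was made to optimize $C$, and the proof of Theorem~\ref{exact} gives no value for $n_0(k)$. We have not been able to prove the natural common strengthening of the two theorems.

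\begin{quest}
Is it true for all $n$ and all $k\ge2$ that each zero-free sequence in $\Z_n$ of length greater than $n/k+k-2$ has defect at most $2k-4$?
\end{quest}

\end{document}
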